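\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\Rb}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OS}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\wind}{wind}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
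\newtheorem*{question}{Question}

\title{Skewed Anosov flows deform to Reeb-Anosov flows in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed 3-manifold, we show that the inclusion of the space of Reeb-Anosov flows in the space of skewed $\RR$-covered Anosov flows is a homotopy equivalence. Each component is a homotopy circle if the invariant foliations are orientable, and is contractible otherwise. On non-Seifert manifolds, the circle yields a contactomorphism which is smoothly isotopic to the identity and has infinite order in the contact mapping class group.
\end{abstract}

\section*{Introduction}

The geodesic flow of a negatively curved surface is at once an Anosov flow and a Reeb flow. Foulon and Hasselblatt \cite{FoH} showed that such Reeb-Anosov flows exist on many other 3-manifolds, including hyperbolic ones. Their topological types are now characterized. They are $\RR$-covered and skewed by a theorem of Barbot \cite{Bar01}, and Marty \cite{Mar} proved that every skewed $\RR$-covered Anosov flow has a Reeb-Anosov flow in its orbit equivalence class.

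Marty's theorem provides one contact model for one flow. It does not say whether two models can be deformed into each other, or whether the model can be chosen continuously as the flow varies. We settle both questions.

Let $M$ be a closed, connected, oriented 3-manifold. Let $\An$ be the space of smooth vector fields on $M$ whose flow is Anosov, $\RR$-covered and positively skewed. Let $\Rb$ be the space of smooth 1-forms $\alpha$ with $\alpha\wedge d\alpha>0$ whose Reeb field $R_\alpha$ is Anosov. Both carry the $C^\infty$ topology. By Barbot's theorem, with the sign determined in \cite{Mar}, the map $\alpha\mapsto R_\alpha$ sends $\Rb$ into $\An$. It is injective because $\ker\alpha=E^s\oplus E^u$.

\begin{maintheorem}\label{thmA}
The map $\Rb\to\An$, $\alpha\mapsto R_\alpha$, is a homotopy equivalence.
\end{maintheorem}

Thus a single homotopy deforms all positively skewed flows, through Anosov flows, into Reeb flows. By structural stability, surjectivity on $\pi_0$ already contains Marty's theorem, which we use in the proof. We also determine the homotopy type of the two spaces.

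\begin{maintheorem}\label{thmB}
Two elements of $\Rb$, or of $\An$, lie in the same path component if and only if their flows are orbit equivalent by a homeomorphism homotopic to the identity. A component is homotopy equivalent to a circle if the stable and unstable foliations of its flows are orientable. Otherwise it is contractible.
\end{maintheorem}

Following the orbits once around the circle moves them by the one-step-up map of Barbot and Fenley.

\paragraph{Earlier work.}
Barthelm\'e, Mann and Bowden \cite{BM} proved that isotopically orbit equivalent Reeb-Anosov flows have isotopic contact structures. Bowden and Massoni \cite{BoM} joined orbit equivalent Anosov flows with orientable foliations through projectively Anosov flows; see \cite{BC} for a converse on hyperbolic manifolds. The intermediate flows in these results need not be Anosov.

The closest work is that of Gu and Shi \cite{GS}, which builds on work of Cawley \cite{Caw} and Farrell--Gogolev \cite{FG} on the 2-torus. They join through Anosov flows any two transitive Anosov flows on $M$ which are orbit equivalent by a map homotopic to the identity. This gives the description of $\pi_0(\An)$ in Theorem~\ref{thmB} and, together with \cite{Mar}, the surjectivity of $\pi_0(\Rb)\to\pi_0(\An)$. Their paths are not made of Reeb flows. To our knowledge, injectivity on $\pi_0$ and the comparison of the higher homotopy groups are new.

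Theorem C of \cite{GS} also states that a component of the space of transitive Anosov flows has the homotopy type of $\Diff_0(M)$, and so is contractible for hyperbolic $M$. Theorem~\ref{thmB} shows that this needs a correction for skewed flows with orientable foliations. Contractibility holds once each flow is marked by an orbit equivalence (Theorem~\ref{thmMarked}), and the one-step-up map changes the marking. We do not use the results of \cite{GS}.

\paragraph{Strategy.}
We fill any sphere of marked Reeb-Anosov flows by a disc. The markings transport the contact volumes to invariant measures of one fixed flow. These lie in the convex set of Reeb-like measures introduced in \cite{Mar}, so the sphere of measures bounds a disc. A convex minimization replaces it by a disc of Reeb-like Gibbs measures with the same boundary.

As in the work of Cawley, Asaoka \cite{Asa} and Marty, a Gibbs measure is a volume for a new differential structure. We construct these structures continuously over the disc. We then smooth the flows by mollifying their invariant 2-forms. This keeps the forms exact, so no correction of their cohomology class is needed, and it requires only a continuous invariant volume. McDuff's criterion \cite{McD} finally produces the contact forms.

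\medskip

The circle of Theorem~\ref{thmB} remains essential when only the contact structures are remembered.

\begin{maintheorem}\label{thmC}
Suppose that $M$ is not Seifert fibered, and let $\alpha\in\Rb$ have orientable stable and unstable foliations. There is a contactomorphism of $(M,\ker\alpha)$ which is smoothly isotopic to the identity, and no non-zero power of which is isotopic to the identity through contactomorphisms.
\end{maintheorem}

On the $d$-fold fiberwise cover of the unit cotangent bundle of a closed orientable hyperbolic surface, Giroux and Massot \cite{GM} showed that the smoothly trivial contact mapping classes form a group $\ZZ/d\ZZ$. Smoothly trivial classes of infinite order are known, for instance on $S^1\times S^2$ \cite{DG} and on connected sums \cite{FM}. We know of no earlier example on a hyperbolic 3-manifold.

\begin{question}
Does $\alpha\mapsto\ker\alpha$ induce a homotopy equivalence from each component of $\Rb$ to a component of the space of cooriented contact structures?
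\end{question}

\tableofcontents

\section{Preliminary}

We fix $X\in\An$ and write $\phi$ for its flow, which is transitive \cite{Bar95}. The universal cover $\wt M$ is contractible, and $\Gamma$ denotes its deck group. Objects lifted to $\wt M$ keep their names. We refer to \cite{FiH} for standard facts on Anosov flows.

\subsection{Marked Anosov flows}

Let $\HH$ be the group of homeomorphisms of $\wt M$ commuting with $\Gamma$, with the topology of uniform convergence. Its elements induce exactly the homeomorphisms of $M$ homotopic to the identity. Let $\HH^1\subset\HH$ be the group of $C^1$ diffeomorphisms, with the $C^1$ topology.

\begin{theorem}[Generalized Smale conjecture]\label{thmSmale}
The group $\HH^1$ is weakly contractible.
\end{theorem}

Here is how this follows from the usual statement. The manifold $M$ is irreducible and $\Gamma$ has exponential growth. By geometrization, $M$ is Haken, hyperbolic, or Seifert fibered over a hyperbolic orbifold. In each case, the group of diffeomorphisms homotopic to the identity includes as a weak equivalence into the space of all self-maps homotopic to the identity; see respectively \cite{Wal,Hat,Iva}, \cite{GMT,Gab} and \cite{Sco,BO,MS}. The latter space is covered by the contractible space of equivariant self-maps of $\wt M$. The group $\HH^1$ is the induced covering, and the $C^1$ and $C^\infty$ groups have the same homotopy type.

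A \emph{marking} of a $C^1$ Anosov vector field $Y$ is an element $h\in\HH$ sending the oriented orbits of $X$ to those of $Y$. Let $G$ be the group of markings of $X$ itself. Set
\[
\wh\An=\{(Y,h)\in\An\times\HH : h\text{ marks }Y\},\qquad
\wh\Rb=\{(\alpha,h)\in\Rb\times\HH : h\text{ marks }R_\alpha\}.
\]

\begin{lemma}\label{lemBundle}
The fields which admit a marking form an open and closed subset of the space of $C^1$ Anosov fields. The marked fields form a principal $G$-bundle over this subset.
\end{lemma}

\begin{proof}
We use structural stability with parameters. For $Y'$ near an Anosov field $Y$, there is $k_{Y'}\in\HH$, continuous in $Y'$, sending oriented orbits of $Y$ to those of $Y'$. The first claim follows. If $h$ marks $Y$, then $(Y',g)\mapsto(Y',k_{Y'}hg)$ is a local trivialization.

The continuity in $Y'$ comes from the usual construction. Write $\psi,\psi'$ for the two flows. A small disc through $x$, orthogonal to $Y$, contains a unique point $k(x)$ whose $\psi'$-orbit shadows the $\psi$-orbit of $x$. By uniqueness, $k(x)$ is continuous in $(Y',x)$. We have $k(\psi_tx)=\psi'_{\sigma(x,t)}k(x)$ with $\sigma(x,1)>0$. Pushing $k(x)$ along $\psi'$ for the time $\int_0^1\sigma(x,s)ds$ makes the map increasing on orbits, and gives $k_{Y'}$.
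\end{proof}

\subsection{Orbit space}

We identify the orbit space $\OS=\wt M/\phi$ with the strip $\{|x-y|<1\}$, foliated by horizontal stable leaves and vertical unstable leaves \cite{Bar95,Fen}. Put $\eta(x,y)=(y+1,x+1)$. We call $\tau=\eta^2$ the \emph{one-step-up map}.

An orientation preserving homeomorphism of $\OS$ which preserves each foliation has the form $(x,y)\mapsto(a(x),b(y))$. If $a$ and $b$ are increasing, then $b(x\pm1)=a(x)\pm1$ and the map commutes with $\eta$. Otherwise both are decreasing, and the map conjugates $\tau$ to $\tau^{-1}$. The foliations of $\phi$ are orientable exactly when all elements of $\Gamma$ are increasing.

The next two lemmas are known \cite{Bar95,Fen,BG}. We give them in the form we need.

\begin{lemma}\label{lemFix}
Let $g=(a,b)\in\Gamma\setminus\{1\}$ be increasing and fix $\zeta_0\in\OS$. Its fixed points are the points $\zeta_n=\eta^n\zeta_0=(x_n,y_n)$, $n\in\ZZ$. It translates the orbits $\zeta_n$ and $\zeta_0$ in the same direction if and only if $n$ is even. Up to inverting $g$, the sign of $a-\id$ on $(x_n,x_{n+1})$ is $(-1)^n$, and the sign of $b-\id$ on $(y_n,y_{n+1})$ is $(-1)^{n+1}$.
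\end{lemma}

\begin{proof}
Each $\zeta_n$ is fixed, so it lifts a periodic orbit. Hence $g$ contracts one of the two leaves through $\zeta_n$ toward $\zeta_n$ and expands the other. The direction of translation decides which. These leaves are $(x_{n-1},x_{n+1})\times\{y_n\}$ and $\{x_n\}\times(y_{n-1},y_{n+1})$. So the $x_n$ are the only fixed points of $a$, and they are alternately attracting and repelling. The same holds for $b$ and the $y_n$, with opposite types. Finally, $(x_n,y_m)$ lies in $\OS$ only if $n=m$.
\end{proof}

\begin{lemma}\label{lemG}
The image of $G$ in the homeomorphism group of $\OS$ is $\langle\tau\rangle\simeq\ZZ$ if the foliations are orientable, and is trivial otherwise. The fibers of this map are open and contractible.
\end{lemma}

\begin{proof}
Let $h\in G$, and take $g,\zeta_0$ as above. Since $h$ commutes with $g$, the element $g$ translates the orbits $h\zeta_0$ and $\zeta_0$ in the same direction. So $h\zeta_0\in\langle\tau\rangle\zeta_0$. Periodic points are dense, $\OS$ is connected, and $\langle\tau\rangle$ acts freely and properly. Hence $h$ induces $\tau^n$ for a single $n$, which is locally constant in $h$. If $\Gamma$ contains a decreasing element, commutation forces $n=0$. Otherwise $\tau$ commutes with $\Gamma$, and it is induced by an element of $G$ \cite{Bar95,BG}.

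The kernel consists of the maps $x\mapsto\phi_{u(x)}(x)$, where $u\colon M\to\RR$ is continuous and every function $t\mapsto t+u(\phi_tx)$ is strictly increasing. This is a convex condition on $u$.
\end{proof}

\section{Invariant measures}

\subsection{Homology and Reeb-like measures}

Let $\MM$ be the compact convex set of $\phi$-invariant probability measures, with the weak topology. The class $[\mu]\in H_1(M,\RR)$ of an invariant measure is defined by $[\mu]\cdot[\beta]=\int\beta(X)d\mu$ for closed 1-forms $\beta$. Put $\MM^0=\{\mu\in\MM:[\mu]=0\}$. The lift of $\mu$ to $\wt M$ has the form $\mu^\perp\otimes dt$, for a $\Gamma$-invariant measure $\mu^\perp$ on $\OS$.

Let $(Y,h)$ be a marked $C^1$ field with flow $\psi$, and let $\lambda$ be a finite $\psi$-invariant measure. We write $h^\sharp\lambda$ for the $\phi$-invariant measure whose transverse measure corresponds under $h$ to that of $\lambda$. Define $\sigma>0$ by $h^{-1}\psi_1(y)=\phi_{\sigma(y)}h^{-1}(y)$ in $\wt M$. Fubini's theorem along the orbits gives
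\begin{equation}\label{eqSharp}
\int u\,d(h^\sharp\lambda)=\int_M\int_0^{\sigma(y)}u(\phi_th^{-1}y)\,dt\,d\lambda(y).
\end{equation}
So $h^\sharp\lambda$ is continuous in $(Y,h,\lambda)$. It has the same homology class as $\lambda$: apply \eqref{eqSharp} to $\beta(X)$, and note that $B\circ h^{-1}-B$ descends to $M$ when $B$ is a primitive of $\beta$ on $\wt M$. It also has the same entropy, by Abramov's formula, if the entropy $\Ent$ is extended homogeneously to finite measures. We write $\langle h^\sharp\lambda\rangle\in\MM$ for its normalization.

\begin{theorem}[Marty \cite{Mar}]\label{thmMarty}
The following statements hold.
\begin{enumerate}
\item There is an orientation preserving orbit equivalence from $\phi$ to the Reeb-Anosov flow of a positive contact form.
\item The origin is interior to $\{[\mu]:\mu\in\MM\}$.
\item The linking number of null-homologous periodic multi-orbits extends to a continuous bi-affine map $\link\colon\MM^0\times\MM^0\to\RR$. In particular the set
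\[
\KK=\{\mu\in\MM^0:\link(\mu,\nu)>0\text{ for all }\nu\in\MM^0\}
\]
of \emph{Reeb-like} measures is convex and open in $\MM^0$.
\item Let $(Y,h)\in\wh\An$ and let $W$ be a smooth positive volume form preserved by $Y$. Then $\langle h^\sharp W\rangle\in\KK$ if and only if $\iota_YW$ has a smooth primitive $\alpha$ with $\alpha(Y)>0$.
\end{enumerate}
\end{theorem}

The last item combines the criterion of McDuff and Prasad \cite{McD,Pra}, as proved in \cite{Mar}, with the invariance of $\link$ under orbit equivalence.

\subsection{Gibbs measures}\label{secGibbs}

We recall some classical facts \cite{BR,FiH}. For a H\"older function $f$ on $M$, the pressure $P(f)=\sup_{\nu\in\MM}(\Ent(\nu)+\int fd\nu)$ is attained at a unique measure $\mu_f$, its \emph{Gibbs measure}. It has full support and positive entropy. Both $P(f)$ and $\mu_f$ are continuous in $f$ for the sup norm, and $\frac{d}{dt}|_{t=0}P(f+tv)=\int vd\mu_f$. If $\mu_f=\mu_{f'}$, then $\int(f-f')d\nu$ does not depend on $\nu\in\MM$.

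Suppose that $P(f)=0$. Then $\int fd\nu\le-\Ent(\nu)\le0$ for all $\nu\in\MM$, and the two equalities cannot hold together. By compactness, there are $C,c>0$ such that
\begin{equation}\label{eqNeg}
\int_0^tf(\phi_sx)\,ds\le C-ct\qquad(x\in M,\ t\ge0).
\end{equation}

For $x,y$ in the same weak stable leaf of $\wt M$, choose $\sigma$ such that $\phi_\sigma x$ is in the strong stable leaf of $y$, and put
\[
B^+_f(x,y)=-\int_0^\sigma f(\phi_tx)\,dt+\int_0^\infty\big(f(\phi_ty)-f(\phi_{t+\sigma}x)\big)dt .
\]
This is an additive cocycle. Let $B^-_f$ be the same cocycle for the reversed flow.

Let $I$ and $J$ be short compact strong unstable and strong stable arcs through a point of $\wt M$. To $(x^u,x^s)\in I\times J$ we associate the orbit common to the weak stable leaf of $x^u$ and the weak unstable leaf of $x^s$. This identifies $I\times J$ with a \emph{rectangle} in $\OS$. Put $\Delta_f(x^u,x^s)=B_f^+(x^u,x)+B_f^-(x^s,x)$, where $x$ is any point of that orbit. The sum does not depend on $x$.

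\begin{theorem}[Haydn \cite{Hay}; see also \cite{Cli}]\label{thmHaydn}
Suppose that $P(f)=0$. There are non-atomic Radon measures $m^u_f$ of full support on the strong unstable leaves such that, for every weak stable holonomy $\pi$ between strong unstable arcs,
\begin{equation}\label{eqHol}
m^u_f(\pi A)=\int_Ae^{B^+_f(x,\pi x)}dm^u_f(x).
\end{equation}
The reversed flow gives measures $m^s_f$ on the strong stable leaves. Up to a constant factor, on each rectangle we have
\begin{equation}\label{eqProd}
\mu_f^\perp=e^{\Delta_f}\,m^u_f\otimes m^s_f.
\end{equation}
\end{theorem}

These facts apply to every $Y\in\An$. If $\psi$ is its flow, the \emph{geometric potential} of $Y$ is $u=-\frac{d}{dt}|_{t=0}\log\|d\psi_t|_{E^u}\|$. It has pressure zero, and its unstable leaf measure is arc length. Its Gibbs measure is the SRB measure $\lambda^+(Y)$. We put $\lambda^-(Y)=\lambda^+(-Y)$. If $Y$ preserves a smooth volume, then $\lambda^+(Y)$ and $\lambda^-(Y)$ both equal the normalized volume.

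\section{Reeb-like property in families}

Theorems~\ref{thmA} and~\ref{thmB} will follow from the next statement.

\begin{theorem}\label{thmMarked}
The spaces $\wh\Rb$ and $\wh\An$ are weakly contractible.
\end{theorem}

Below, $D$ is a closed unit ball of any positive dimension, and $Z$ is $D$ or $\partial D$. Families indexed by $Z$ are continuous. A family of functions $(f_z)$ on $M$ is \emph{admissible} if it is continuous on $Z\times M$ and H\"older on $M$, with exponent and constant independent of $z$. It is \emph{normalized} if also $P(f_z)=0$. The integrals defining $B^\pm_{f_z}$ then converge uniformly, so $B^\pm_{f_z}$ and $\Delta_{f_z}$ are continuous in all variables, including $z$.

\subsection{Families of Reeb-like Gibbs measures}

Markings are merely continuous, but they still transport geometric potentials to H\"older potentials.

\begin{lemma}\label{lemPot}
For every family $(Y_z,h_z)_{z\in Z}$ in $\wh\An$, there are normalized families $f^\pm_z$ such that $\mu_{f_z^\pm}=\langle h_z^\sharp\lambda^\pm(Y_z)\rangle$.
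\end{lemma}

\begin{proof}
We treat $f^+$; reversing time gives $f^-$. Let $\psi^z$ be the flow of $Y_z$. The hyperbolicity constants are uniform in $z$. So the bundles $E^u_z$ are continuous in $z$ and uniformly H\"older, and the geometric potentials $u_z$ form an admissible family.

We first check that $h_z$ is transversely H\"older. If $d=d(x,x')$ is small, the $\phi$-orbits of $x$ and $x'$ stay close for a time at least $c|\log d|$ in both directions. By uniform continuity, their images stay close, up to reparametrization, for a $\psi^z$-time at least $c'|\log d|$ in both directions. Hyperbolicity then gives
\begin{equation}\label{eqTrans}
d\big(h_zx,\psi^z_s(h_zx')\big)\le C\,d(x,x')^\theta
\end{equation}
for some $s$ which tends to zero with $d$. All constants are uniform in $z$.

Cover $Z\times M$ by finitely many open flow boxes $W_j$ of the family $\psi^z$. On $W_j$, let $A_j$ be the integral of $u_z$ along the orbit, starting from the central transversal. Write $h(z,x)=(z,h_zx)$ and $a_j=A_j\circ h$. The differences $A_i-A_j$ are locally constant along orbits, and uniformly H\"older in the $M$ variable on compact sets. By \eqref{eqTrans}, the same holds for $a_i-a_j$.

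Take a partition of unity $(\chi_j)$ on $Z\times M$, smooth and subordinate to the sets $h^{-1}(W_j)$. Define
\[
w=\sum_j\chi_ja_j,\qquad f=-\sum_j(X\chi_j)\,a_j .
\]
On $h^{-1}(W_i)$ we have $a_i-w=\sum_j\chi_j(a_i-a_j)$, so
\[
X(a_i-w)=\sum_j(X\chi_j)(a_i-a_j)=f .
\]
Hence $f$ is admissible. Moreover, the integral of $f_z$ on an orbit arc from $x$ to $x'$ equals the integral of $u_z$ on the image arc, plus $w_z(x)-w_z(x')$. By \eqref{eqSharp}, every $\psi^z$-invariant probability $\lambda$ satisfies
\[
\Ent(h_z^\sharp\lambda)+\int f_z\,d(h_z^\sharp\lambda)=\Ent(\lambda)+\int u_z\,d\lambda .
\]
The right side is non-positive and vanishes only at $\lambda^+(Y_z)$. So $f^+=f$ has the required properties.
\end{proof}

The set $\KK$ is convex, but a non-trivial convex combination of Gibbs measures is not a Gibbs measure. To get around this, we add a penalty term to Sharp's minimization of the pressure over $H^1(M,\RR)$ \cite{Sha}.

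\begin{proposition}\label{propExt}
Let $(f_z)_{z\in\partial D}$ be a normalized family with $\mu_{f_z}\in\KK$. It extends to a normalized family over $D$ whose Gibbs measures all lie in $\KK$.
\end{proposition}

\begin{proof}
By coning, extend $f_z$ to an admissible family over $D$, and extend $\mu_{f_z}$, $z\in\partial D$, to a family $\nu_z\in\KK$, $z\in D$. The compact sets $\{\nu_z\}$ and $\MM^0\setminus\KK$ are disjoint. So there are a smooth map $v\colon M\to\RR^n$ and $\delta>0$ such that, for all $z\in D$,
\begin{equation}\label{eqNbhd}
\mu\in\MM^0\ \text{ and }\ \Big|\int v\,d\mu-\int v\,d\nu_z\Big|<\delta\quad\Longrightarrow\quad\mu\in\KK .
\end{equation}
Take closed forms $\beta_1,\dots,\beta_b$ giving a basis of $H^1(M,\RR)$, and put $\ell=(\beta_i(X))_i$. For $\eps>0$ and $(s,t)\in\RR^b\times\RR^n$, set
\[
Q_z(s,t)=P(f_z+s\cdot\ell+t\cdot v)-t\cdot\int v\,d\nu_z+\frac\eps2|t|^2 .
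\]
This function is convex and differentiable. By the variational principle and Theorem~\ref{thmMarty}(2),
\[
Q_z(s,t)\ge c|s|+\frac\eps2|t|^2-C|t|-C,
\]
with $c,C>0$ independent of $z$. So $Q_z$ has a minimum. Write $\mu$ for the Gibbs measure of $f_z+s\cdot\ell+t\cdot v$. The point $(s,t)$ is a minimum if and only if
\begin{equation}\label{eqCrit}
\int\ell\,d\mu=0,\qquad\int v\,d\mu-\int v\,d\nu_z=-\eps t .
\end{equation}

The minimum is unique. Indeed, two minima $(s,t)$ and $(s',t')$ satisfy $t=t'$ because of the quadratic term. The two potentials then have the same pressure. Since $\int\ell\,d\mu=0$, the Gibbs measure $\mu$ of the first is also that of the second. So $(s-s')\cdot\int\ell\,d\nu$ is independent of $\nu\in\MM$, and Theorem~\ref{thmMarty}(2) gives $s=s'$.

Uniqueness and the uniform lower bound imply that the minimum $(s_z,t_z)$ is continuous in $z$. It equals $(0,0)$ on $\partial D$, by \eqref{eqCrit}. Testing the pressure on $\nu_z\in\MM^0$ gives
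\[
\int f_z\,d\nu_z+\frac\eps2|t_z|^2\le Q_z(s_z,t_z)\le Q_z(0,0)=P(f_z).
\]
Thus $|\eps t_z|\le C'\sqrt\eps$, with $C'$ independent of $z$ and $\eps$. For small $\eps$, \eqref{eqNbhd} and \eqref{eqCrit} show that the Gibbs measure of $f_z+s_z\cdot\ell+t_z\cdot v$ lies in $\KK$. Subtracting the pressure gives the extension.
\end{proof}

\subsection{Families of $C^1$ differential structures}

A function on an open subset of $Z\times\RR^n$ is \emph{fibered $C^1$} if it is continuous and has continuous partial derivatives in the $\RR^n$ directions. For a topological manifold $N$, a \emph{fibered $C^1$ structure} on $Z\times N$ is given by charts with values in $Z\times\RR^n$ which preserve the coordinate $z$ and have fibered $C^1$ transitions. Such a structure admits fibered $C^1$ partitions of unity.

A \emph{transverse structure} is a $\Gamma$-invariant fibered $C^1$ structure on $Z\times\OS$. A family $(Y_z,h_z)$ in $\wh\An$ induces one, by pulling back smooth transversals of $Y_z$.

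\begin{lemma}\label{lemTransverse}
Two normalized families $f^\pm$ over $Z$ determine a transverse structure, compatibly with restriction and reparametrization of the family. It has the following properties.
\begin{enumerate}
\item For each $z$, the holonomy of $\phi$ preserves the directions of the two foliations. It expands one and contracts the other at uniform exponential rates.
\item If $f^+=f^-=f$, then $\mu^\perp_{f_z}$ has in each chart a positive density, continuous in all variables.
\item If $\mu_{f_z^\pm}=\langle h_z^\sharp\lambda^\pm(Y_z)\rangle$ for a family $(Y_z,h_z)$ in $\wh\An$, the structure is the one induced by that family.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a rectangle $I\times J$. Let $p_z\colon I\to[0,1]$ be the distribution function of the normalized restriction of $m^u_{f_z^+}$ to $I$. Define $q_z\colon J\to[0,1]$ in the same way from $m^s_{f^-_z}$.

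By \eqref{eqProd}, $dp_z$ is the normalized first marginal of $e^{-\Delta_{f_z^+}}\mu^\perp_{f_z^+}$ restricted to $I\times J$. The boundary of the rectangle has measure zero, so $dp_z$ is weakly continuous in $z$. It has no atoms and has full support. Therefore $(z,x)\mapsto(z,p_z(x))$ is a homeomorphism. The same holds for $q$. We take the maps $(z,p_z,q_z)$ as charts on the interiors of the rectangles. This atlas is $\Gamma$-invariant.

If $(p',q')$ is another chart, then $p'_z$ is a function of $p_z$. By \eqref{eqHol},
\[
dp'_z=\pm c_z\exp\big(B^+_{f_z^+}(x,\pi x)\big)\,dp_z
\]
for some $c_z>0$. Integrating over a fixed small arc shows that $c_z$ is continuous. The same applies to $q$, so the transitions are fibered $C^1$.

For (1), choose finitely many compact subsets of $\wt M$, each projecting into the interior of a rectangle, whose translates cover $\wt M$. Read the holonomy from $x$ to $\phi_tx$ in the corresponding charts. Its derivative is diagonal. The cocycle property of $B^\pm$ gives
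\[
\log\Big|\frac{dp'}{dp}\Big|=-\int_0^tf_z^+(\phi_sx)ds+O(1),\qquad
\log\Big|\frac{dq'}{dq}\Big|=\int_0^tf_z^-(\phi_sx)ds+O(1),
\]
and \eqref{eqNeg} concludes. For (2), the density is $c_ze^{\Delta_{f_z}}$ by \eqref{eqProd}, and $c_z$ is again continuous by integration.

For (3), fix $y\in\wt M$ and work locally in $z$. Let $\hat p_z$ be arc length on the strong unstable arc of $Y_z$ through $y$, extended to be constant on weak stable leaves. Apply \eqref{eqHol} to $Y_z$ and its geometric potential. It shows that $\hat p_z$ has a non-zero derivative along strong unstable leaves, continuous in the point and in $z$. So $\hat p$ is a fibered $C^1$ submersion. Define $\hat q$ symmetrically. Pulled back by $h_z$, the pair $(\hat p,\hat q)$ is a chart of the induced structure.

Now apply \eqref{eqProd} to both flows. On a small rectangle,
\[
\mu^\perp_{f_z^+}=e^{\Delta_z}\,dp_z\otimes n_z=e^{\hat\Delta_z}\,d\hat p_z\otimes\hat n_z ,
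\]
where $n_z,\hat n_z$ have full support and $\Delta,\hat\Delta$ are continuous in all variables. The function $e^{\hat\Delta_z-\Delta_z}$ is a continuous density between two product measures of full support, so it is a product function. Fixing the second variable at some $x^s$, we get
\[
dp_z=\pm c_z\,e^{(\hat\Delta_z-\Delta_z)(\cdot,x^s)}\,d\hat p_z ,
\]
with $c_z>0$ continuous as before. The same argument with $f^-$ compares $q$ and $\hat q$.
\end{proof}

\paragraph{Adding a time coordinate.}
Fix a transverse structure. A \emph{clock} is a collection of continuous functions $t_i$ on an open cover of $Z\times M$ with two properties. Each $t_i$ is strictly increasing along local orbits of $\phi$. Each difference $t_i-t_j$ is locally the pull-back of a fibered $C^1$ function on $Z\times\OS$.

Given a clock, the maps $(z,p,q,t_i)$ are local homeomorphisms. Their transitions have the form $(z,p,q,t)\mapsto(z,p',q',t+c(z,p,q))$. They therefore define a fibered $C^1$ structure on $Z\times M$. Translation in $t$ defines a fibered $C^1$ family of flows with the oriented orbits of $\phi$.

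\begin{lemma}\label{lemClock}
Every transverse structure admits a clock. If $(t_i)$ and $(t'_j)$ are clocks and $\theta\colon Z\to[0,1]$ is continuous, then $((1-\theta)t_i+\theta t'_j)_{i,j}$ is a clock.
\end{lemma}

\begin{proof}
The second claim follows from the definition. For the first, take finitely many flow boxes $N_j\simeq S_j\times[-1,1]$ of $\phi$, with time coordinates $s_j$. Take fibered $C^1$ functions $b_j\ge0$ on $Z\times S_j$, supported in $Z\times S'_j$ for compact sets $S_j'\subset\Int S_j$. We choose them so that the sets $\{b_j>0,\ |s_j|<\frac12\}$ cover $Z\times M$. Put $K_j=S'_j\times[-\frac12,\frac12]$. Let $\chi$ be continuous, equal to $0$ below $-\frac12$, equal to $1$ above $\frac12$, and strictly increasing in between. For $x\in M$, set
\[
U_x=\bigcap_{j:\,x\in K_j}\Int N_j\ \setminus\bigcup_{j:\,x\notin K_j}K_j,
\qquad t_x=\sum_{j:\,x\in K_j}b_j\,\chi(s_j)\quad\text{on }Z\times U_x .
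\]
All terms are non-decreasing along the flow, and near each point at least one is strictly increasing. On $U_x\cap U_{x'}$, a term which occurs in only one of the two sums is evaluated in $\Int N_j\setminus K_j$. There it is locally equal to $0$ or to $b_j$. So $(t_x)$ is a clock.
\end{proof}

We now fix a smooth positive volume form $V$ on $M$, a smooth embedding $M\subset\RR^n$, and a smooth retraction $r$ of a tubular neighborhood onto $M$.

\begin{proposition}\label{propC1}
Let $(Y_z,h_z)_{z\in\partial D}$ be a family in $\wh\An$. Let $f^\pm$ be normalized families over $D$, radially constant for $|z|\ge\frac12$, with $\mu_{f_z^\pm}=\langle h_z^\sharp\lambda^\pm(Y_z)\rangle$ on $\partial D$.

After pushing $(Y_z,h_z)$ forward by a family of smooth isotopies starting at the identity, it extends to a family of marked $C^1$ Anosov fields over $D$. If $f^+=f^-=f$, there is also a continuous function $\rho>0$ on $D\times M$ such that $Y_z$ preserves $\rho_zV$ and $h_z^\sharp(\rho_zV)=\mu_{f_z}$.
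\end{proposition}

\begin{proof}
\emph{Step 1: a fibered structure.}
Take the transverse structure of Lemma~\ref{lemTransverse}. By item (3), the time coordinates of flow boxes of $Y_z$, composed with $h_z$, form a clock over $\partial D$. Extend it radially to $|z|\ge\frac12$, and interpolate there with a clock defined over all of $D$, using Lemma~\ref{lemClock}. We obtain a fibered $C^1$ structure on $D\times M$, with fibers $M_z$ and flows $\psi^z$. Over $\partial D$, the maps $h_z\colon M_z\to M$ form a fibered $C^1$ diffeomorphism conjugating $\psi^z$ to the flow of $Y_z$.

\emph{Step 2: a trivialization.}
Given $z_1\in D$, Whitney's theorem provides a $C^1$ diffeomorphism from $M_{z_1}$ onto a smooth submanifold $N$ of a Euclidean space. Extend it to a fibered $C^1$ map with a partition of unity, and compose with a tubular retraction onto $N$. For $z$ near $z_1$, the resulting map $M_z\to N$ is a local diffeomorphism of degree $\pm1$, hence a diffeomorphism. So $D\times M\to D$ is a locally trivial bundle of $C^1$ manifolds. It is trivial since $D$ is contractible.

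Choose a trivialization $H_z\colon M_z\to M$ with $H_{z_0}=h_{z_0}$ at one point $z_0\in\partial D$. Lift it continuously to $\HH$, keeping this equality. Then $z\mapsto h_zH_z^{-1}$ is a continuous map $\partial D\to\HH^1$. It extends over $D$ by Theorem~\ref{thmSmale}. Composing $H_z$ with the extension, we may assume $H_z=h_z$ on $\partial D$.

We rename $H_z$ as $h_z$ and use it to transport $\psi^z$ to $M$. This gives $C^1$ flows on $M$, depending continuously on $z$ as $C^1$ maps of $(t,x)$. Over $\partial D$ they are the original flows.

\emph{Step 3: $C^1$ generators.}
We use Hart's averaging \cite{Har}. Set
\[
A_{z,\delta}(x)=\int_0^1\psi^z_{\delta s}(x)\,ds\in\RR^n,\qquad k_{z,\delta}=r\circ A_{z,\delta}.
\]
The map $k_{z,\delta}$ is continuous in $(z,\delta)$ for the $C^1$ topology, and $k_{z,0}=\id$. So it is a diffeomorphism for all $z$ and all small $\delta$. Over $\partial D$, letting $\delta$ grow from $0$ gives a family of smooth isotopies. For a fixed small $\delta>0$,
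\[
\frac{d}{dt}\Big|_{t=0}k_{z,\delta}(\psi^z_tx)=dr_{A_{z,\delta}(x)}\Big(\frac{\psi^z_\delta(x)-x}{\delta}\Big)
\]
is fibered $C^1$. Hence the flows $k_{z,\delta}\psi^zk_{z,\delta}^{-1}$ are generated by a family of $C^1$ vector fields, marked by $k_{z,\delta}h_z$. We rename this family $(Y_z,h_z)$.

\emph{Step 4: hyperbolicity and volume.}
The times of $\phi$ and $Y_z$ along corresponding orbit arcs are comparable, up to additive and multiplicative constants. By Lemma~\ref{lemTransverse}(1), the linearized flow on $TM/\RR Y_z$ is therefore uniformly hyperbolic. A non-singular $C^1$ field on a closed manifold with this property is Anosov \cite{Doe}.

If $f^+=f^-=f$, the invariant measure $\mu_{f_z}^\perp\otimes dt$ has a continuous positive density in the charts of Step 1, by Lemma~\ref{lemTransverse}(2). The fibered $C^1$ diffeomorphisms of Steps 2 and 3 preserve this property.
\end{proof}

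\subsection{Smoothing the family}

For small $w\in\RR^n$, the map $T_w(x)=r(x+w)$ is a diffeomorphism of $M$. Fix a smooth function $\kappa\ge0$ on $\RR^n$, of integral one and supported in the unit ball. Following de Rham, we regularize a continuous form $\omega$ by
\[
S_\eps\omega=\int T_{\eps v}^*\omega\ \kappa(v)\,dv .
\]
This is the restriction to $M$ of a Euclidean convolution of $r^*\omega$. So for small $\eps>0$, the operator $S_\eps$ is continuous from $C^0$ forms to $C^\infty$ forms. On smooth forms it commutes with $d$ and tends to $S_0=\id$ in the $C^\infty$ topology.

Given a $C^1$ vector field $Y$ and a continuous function $\rho>0$, define $\rho^\eps$ and $Y^\eps$ by
\begin{equation}\label{eqMoll}
\rho^\eps V=S_\eps(\rho V),\qquad \iota_{Y^\eps}(\rho^\eps V)=S_\eps\big(\iota_Y(\rho V)\big).
\end{equation}
Both are smooth for $\eps>0$. The two forms in \eqref{eqMoll} need not converge in the $C^1$ topology, but the vector field does.

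\begin{lemma}\label{lemMoll}
Let $(Y_z)_{z\in D}$ be a family of $C^1$ vector fields, and let $\rho>0$ be continuous on $D\times M$. As $\eps\to0$, we have $\rho_z^\eps\to\rho_z$ in $C^0$ and $Y_z^\eps\to Y_z$ in $C^1$, uniformly in $z$.
\end{lemma}

The proof is in Appendix~\ref{appMoll}.

\begin{proof}[Proof of Theorem~\ref{thmMarked}]
The orbit equivalence of Theorem~\ref{thmMarty}(1) is homotopic to a diffeomorphism, as is any homeomorphism between closed 3-manifolds. Pulling the contact form back by this diffeomorphism shows that $\wh\Rb$ is non-empty. It remains to show that a family $(\alpha_z,h_z)_{z\in\partial D}$ in $\wh\Rb$ is homotopic to one which extends over $D$.

Put $Y_z=R_{\alpha_z}$. Both measures $\lambda^\pm(Y_z)$ equal the normalized contact volume. Lemma~\ref{lemPot} gives a normalized family $f_z$ with $\mu_{f_z}=\langle h_z^\sharp(\alpha_z\wedge d\alpha_z)\rangle$. These measures lie in $\KK$ by Theorem~\ref{thmMarty}(4). Extend $f$ over $D$ by Proposition~\ref{propExt}, and reparametrize so that it is radially constant for $|z|\ge\frac12$.

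Apply Proposition~\ref{propC1} with $f^\pm=f$, pushing the forms $\alpha_z$ forward along with their Reeb fields. We obtain $(Y_z,h_z,\rho_z)$ over $D$ with $\langle h_z^\sharp(\rho_zV)\rangle\in\KK$. Multiplying $\rho$ by a positive continuous function of $z$, we may assume that $\rho_zV=\alpha_z\wedge d\alpha_z$ on $\partial D$. The continuous 2-form $\omega_z=\iota_{Y_z}(\rho_zV)$ then equals $d\alpha_z$ on $\partial D$.

The measure $\rho_zV$ is null-homologous, so $\int\beta\wedge\omega_z=0$ for all smooth closed 1-forms $\beta$. Therefore
\[
\int_M\beta\wedge S_\eps\omega_z=\int\Big(\int_M(T_{\eps v}^{-1})^*\beta\wedge\omega_z\Big)\kappa(v)\,dv=0 .
\]
Taking $\beta$ exact shows that $S_\eps\omega_z$ is closed for $\eps>0$. Poincar\'e duality then shows that it is exact. So $Y_z^\eps$ preserves $\rho_z^\eps V$, and this measure is null-homologous.

By Lemma~\ref{lemMoll}, the fields $Y_z^\eps$ form a continuous family of $C^1$ Anosov fields over $D\times[0,\eps_0]$ for some $\eps_0>0$. By Lemma~\ref{lemBundle} and homotopy lifting, they have a continuous family of markings $h_z^\eps$ with $h_z^0=h_z$. The map
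\[
(z,\eps)\mapsto\big\langle(h_z^\eps)^\sharp(\rho_z^\eps V)\big\rangle\in\MM^0
\]
is continuous and sends $D\times\{0\}$ into the open set $\KK$. Shrink $\eps_0$ so that its whole image lies in $\KK$, and so that $(S_\eps\alpha_z)(Y_z^\eps)>0$ for $z\in\partial D$ and $\eps\le\eps_0$.

Hodge theory gives a continuous family of primitives $\beta_z$ of $S_{\eps_0}\omega_z$. By Theorem~\ref{thmMarty}(4), each $\beta_z$ becomes positive on $Y_z^{\eps_0}$ after adding a closed form. The same closed form works for nearby parameters. A partition of unity on $D$ therefore gives a family $\alpha_z'$ with
\[
d\alpha'_z=S_{\eps_0}\omega_z,\qquad\alpha_z'(Y_z^{\eps_0})>0 .
\]
Then $\alpha'_z\wedge d\alpha'_z=\alpha_z'(Y_z^{\eps_0})\rho_z^{\eps_0}V$ is positive. The Reeb field of $\alpha'_z$ is a positive multiple of $Y_z^{\eps_0}$, so it is Anosov. Thus $(\alpha'_z,h_z^{\eps_0})_{z\in D}$ is a family in $\wh\Rb$.

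Over $\partial D$, first follow $(S_\eps\alpha_z,h_z^\eps)$ for $0\le\eps\le\eps_0$. Then interpolate linearly from $S_{\eps_0}\alpha_z$ to $\alpha'_z$. Every form in this homotopy is a primitive of some $S_\eps\omega_z$ and is positive on $Y_z^\eps$. So the homotopy stays in $\wh\Rb$, which proves that $\wh\Rb$ is weakly contractible.

For a family in $\wh\An$, take $f^\pm$ from Lemma~\ref{lemPot}. Extend them over $D$, radially for $|z|\ge\frac12$ and by coning inside, and subtract their pressures. Apply Proposition~\ref{propC1}, then Lemma~\ref{lemMoll} with $\rho=1$, and lift the markings as above. On $\partial D$, the fields $Y_z^\eps$ are $C^\infty$-continuous up to $\eps=0$, so the boundary family changes by a homotopy in $\wh\An$.
\end{proof}

\subsection{Proof of Theorems~\ref{thmA} and~\ref{thmB}}

Let $\An_X\subset\An$ be the set of fields admitting a marking, and let $\Rb_X$ be its preimage in $\Rb$. By Lemma~\ref{lemBundle}, these sets are open and closed, and $\wh\An\to\An_X$ is a principal $G$-bundle. Its pull-back to $\Rb_X$ is $\wh\Rb$.

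Both total spaces are weakly contractible. So both bases are non-empty and path connected, which proves the first assertion of Theorem~\ref{thmB}. For $k\ge1$, the exact sequences of the two bundles give compatible isomorphisms
\[
\pi_k(\Rb_X)\simeq\pi_{k-1}(G)\simeq\pi_k(\An_X).
\]
Since $X$ is arbitrary, $\Rb\to\An$ is a weak homotopy equivalence. Both spaces are open subsets of Fr\'echet spaces, so they have the homotopy type of CW complexes \cite{Pal}. Whitehead's theorem gives Theorem~\ref{thmA}.

By Lemma~\ref{lemG}, the components of $G$ are contractible. The group $\pi_0(G)$ is $\ZZ$ when the foliations are orientable and is trivial otherwise. This completes the proof of Theorem~\ref{thmB}.\qed

\section{On contact mapping classes}

In this section the stable and unstable foliations are orientable. Along a path in $\Rb$, every periodic orbit has a unique continuation, obtained by lifting the path to $\wh\Rb$. We show that a loop with constant kernel brings each periodic orbit back to itself, while the loop of Theorem~\ref{thmB} does not.

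\subsection{Positive annuli}

Let $\gamma$ be a simple periodic orbit of $\phi$, and let $g$ generate the stabilizer of a lift $\zeta_0\in\OS$. The element $g$ is primitive in $\Gamma$. Indeed, a periodic point of an increasing homeomorphism of $\RR$ is fixed, so every root of $g$ fixes $\zeta_0$. In particular, all periodic orbits in the free homotopy class of $\gamma$ are simple.

\begin{lemma}\label{lemAnnulus}
Suppose that $X=R_\alpha$. Let $u\colon[0,1]\times S^1\to M$ be continuous, and smooth in the interior with $u^*d\alpha\ge0$. If $u(0,\cdot)$ and $u(1,\cdot)$ parametrize simple periodic orbits in the direction of the flow, then these two orbits coincide.
\end{lemma}

\begin{proof}
Lift $u$ to $\wt M$ and project to $\OS$. We get a map $U\colon[0,1]\times\RR\to\OS$ with $U(s,t+1)=gU(s,t)$ for some $g\ne1$. Suppose that the two orbits differ. By Lemma~\ref{lemFix}, after possibly reversing $s$, the two boundary lines are sent to $\zeta_0$ and $\zeta_{2k}$ with $k\ge1$. Let $\sigma$ be the path $U(\cdot,0)$.

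The form $d\alpha$ descends to an area form for the smooth structure of $\OS$, so the Jacobian of $U$ does not change sign. The winding numbers of the loop $\sigma-g\sigma$ are the local degrees of $U|_{[0,1]^2}$. By Sard's theorem, they do not take both signs.

We now work in the strip. Let $L_n=(x_n,x_{n+1})\times(y_n,y_{n+1})$, and let $\sigma_n$ be its diagonal from $\zeta_n$ to $\zeta_{n+1}$. The rectangles $L_n$ are disjoint and $g$-invariant. By Lemma~\ref{lemFix}, the interior of $g\sigma_n$ lies strictly below $\sigma_n$ for one parity of $n$, and strictly above it for the other. So $\sigma_0-g\sigma_0$ and $\sigma_1-g\sigma_1$ are Jordan curves with opposite orientations.

Put $\sigma'=\sigma_0+\dots+\sigma_{2k-1}$. For $n\in\{0,1\}$, choose a point $o_n$ inside $\sigma_n-g\sigma_n$ whose $g$-orbit avoids $\sigma\cup\sigma'$. This is possible by Baire's theorem, since these paths have nowhere dense images. As $m\to\pm\infty$, the points $g^mo_n$ tend to the two other corners of $L_n$, which lie on the boundary of the strip. For any loop $\ell$ in $\OS$ avoiding these points, the sum
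\[
W_n(\ell)=\sum_{m\in\ZZ}\wind(\ell,g^mo_n)
\]
therefore has finitely many non-zero terms, and $W_n(g\ell)=W_n(\ell)$. Taking $\ell=\sigma-\sigma'$ gives
\[
W_n(\sigma-g\sigma)=W_n(\sigma'-g\sigma')=W_n(\sigma_n-g\sigma_n).
\]
The right side is non-zero, with opposite signs for $n=0$ and $n=1$. This is a contradiction.
\end{proof}

\subsection{Loops with a fixed contact structure}

We use cylindrical contact homology in a primitive free homotopy class $c$, where classical transversality suffices; see \cite[Lecture 10]{Wen} and \cite{HN}. Bourgeois \cite{Bou} introduced contact homology as a way to detect loops of contact structures. It was applied to Reeb-Anosov flows in \cite{FHV,BM}.

Fix a cooriented contact structure, and consider the forms in $\Rb$ with orientable foliations which define it. Their periodic orbits are non-contractible and positive hyperbolic. All Conley--Zehnder indices are thus even, and the differential vanishes. The homology of $\alpha$ is the $\ZZ/2$-vector space $C(\alpha)$ spanned by the orbits in the class $c$.

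The invariance theorem gives canonical isomorphisms $\Phi_{\alpha,\alpha'}\colon C(\alpha)\to C(\alpha')$ with
\[
\Phi_{\alpha,\alpha}=\id,\qquad\Phi_{\alpha',\alpha''}\circ\Phi_{\alpha,\alpha'}=\Phi_{\alpha,\alpha''}.
\]
They count holomorphic cylinders in the symplectization, viewed as a cobordism from $\alpha$ to a constant multiple $\lambda\alpha'<\alpha$. Any generic compatible almost complex structure which is cylindrical at the two ends may be used.

\begin{proposition}\label{propMono}
Let $(\alpha_t)_{0\le t\le1}$ be a loop in $\Rb$ with constant kernel and orientable foliations. The continuation $(\gamma_t)$ of any simple periodic orbit satisfies $\gamma_1=\gamma_0$.
\end{proposition}

\begin{proof}
Let $c$ be the class of $\gamma_0$, and write $\Phi_{s,t}=\Phi_{\alpha_s,\alpha_t}$. Fix $s$. We claim that $\Phi_{s,t}\gamma_s=\gamma_t$ for $t$ near $s$.

Otherwise the claim fails along a sequence $t_n\to s$. Since $\Phi_{s,t_n}\gamma_s\ne0$, this sum contains an orbit $\delta_n\neq\gamma_{t_n}$. Choose generic almost complex structures $J_n$ on the cobordisms from $\alpha_s$ to $\frac12\alpha_{t_n}$, converging smoothly to a cylindrical structure $J$ for $\alpha_s$. There is a $J_n$-holomorphic cylinder from $\gamma_s$ to $\delta_n$. Stokes' theorem bounds its energy and the period of $\delta_n$. So along a subsequence, $\delta_n$ is the continuation of a fixed orbit $\delta\neq\gamma_s$ of $\alpha_s$.

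By the compactness theorem \cite{BEHWZ}, a subsequence of the cylinders converges to a $J$-holomorphic building. There are no spheres, by exactness, and no contractible orbits. So the building is a chain of cylinders from $\gamma_s$ to $\delta$. Each of them projects to an annulus $u$ in $M$ with $u^*d\alpha_s\ge0$. Lemma~\ref{lemAnnulus} gives $\delta=\gamma_s$, a contradiction. This proves the claim.

It follows that $t\mapsto\Phi_{t,0}\gamma_t$ is locally constant. Since $\alpha_1=\alpha_0$, we get $\gamma_1=\Phi_{1,0}\gamma_1=\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Take $X=R_\alpha$, and let $h\in G$ induce $\tau$. Barthelm\'e and Fenley \cite{BF} proved that an $\RR$-covered Anosov flow has an infinite free homotopy class of periodic orbits, unless it is orbit equivalent to an algebraic flow. That exception does not occur here, since $\phi$ is skewed and $M$ is not Seifert fibered.

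Let $\gamma$ be a simple orbit in such a class, with lift $\zeta_0$. By Lemma~\ref{lemFix}, the points $\zeta_n$ project to infinitely many orbits in $M$. Suppose that $h^n\gamma=\gamma$ with $n\neq0$. Then $k\zeta_0=\zeta_{2n}$ for some $k\in\Gamma$. As $k$ commutes with $\eta$, we get $k\zeta_m=\zeta_{m+2n}$ for all $m$, which leaves only finitely many orbits. Hence $h^n\gamma\ne\gamma$ for all $n\ne0$.

By Theorem~\ref{thmMarked}, there is a path in $\wh\Rb$ from $(\alpha,\id)$ to $(\alpha,h)$. It projects to a loop in $\Rb$. After a homotopy, we regard it as a smooth 1-periodic family $(\alpha_t)_{t\in\RR}$ with $\alpha_0=\alpha$. The continuation $\gamma_t$ of $\gamma$ satisfies $\gamma_n=h^n\gamma$.

Gray's theorem gives an isotopy $F_t$ with $F_0=\id$ sending $\ker\alpha$ to $\ker\alpha_t$. Its generating vector field is 1-periodic in $t$, so $F_n=F_1^n$. The map $F_1$ is a contactomorphism smoothly isotopic to the identity.

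Suppose that a contact isotopy $(K_t)_{0\le t\le n}$ joins the identity to $F_1^n$, with $n\ge1$. Then $E_t=F_tK_t^{-1}$ is a loop of diffeomorphisms, and $E_t^*\alpha_t$ is a loop in $\Rb$ with constant kernel. Along it, the continuation of $\gamma$ is $E_t^{-1}\gamma_t$, which ends at $h^n\gamma\neq\gamma$. This contradicts Proposition~\ref{propMono}.
\end{proof}

\appendix

\section{Mollifying with a continuous density}\label{appMoll}

The argument is a version of Friedrichs' commutator estimate. All bounds are uniform in $z$, which we omit from the notation.

\begin{proof}[Proof of Lemma~\ref{lemMoll}]
Let $K(x,v)$ be a scalar or vector valued $C^1$ function on $M\times\RR^n$, supported in $|v|\le1$. Set
\[
I_K(x)=\int\rho(T_{\eps v}x)K(x,v)\,dv=\eps^{-n}\int\rho(r(y))\,K\Big(x,\frac{y-x}\eps\Big)dy .
\]
Differentiate the second expression in a direction $e\in T_xM$. Since $\int\partial_vK\,dv=0$, we get
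\[
dI_K(e)=\int\rho(T_{\eps v}x)\,\partial_xK(e)\,dv-\frac1\eps\int\big(\rho(T_{\eps v}x)-\rho(x)\big)\,\partial_vK(e)\,dv .
\]
By uniform continuity of $\rho$, there is a function $m(\eps)\to0$ such that
\begin{equation}\label{eqFried}
\|dI_K\|_\infty\le C\|\partial_xK\|_\infty+\frac{m(\eps)}{\eps}\|\partial_vK\|_\infty .
\end{equation}

Write $T_w^*V=j_wV$ and $T_w^*Y=(dT_w)^{-1}(Y\circ T_w)$. Equation \eqref{eqMoll} reads
\[
\rho^\eps=I_{K_1},\qquad Y^\eps-Y=\frac{I_{K_2}}{\rho^\eps},
\]
where
\[
K_1(x,v)=j_{\eps v}(x)\kappa(v),\qquad K_2(x,v)=K_1(x,v)\,(T_{\eps v}^*Y-Y)(x).
\]
We have $\rho^\eps\to\rho$ uniformly, so $\rho^\eps$ is bounded below by a positive constant. The derivatives of $K_1$ are bounded, so \eqref{eqFried} gives $\|d\rho^\eps\|_\infty=o(1/\eps)$.

The map $(x,w)\mapsto(T_w^*Y-Y)(x)$ is $C^1$ and vanishes for $w=0$. Hence $K_2$ and $\partial_vK_2$ are $O(\eps)$, and $\partial_xK_2=o(1)$. It follows that $\|I_{K_2}\|_\infty=O(\eps)$ and, by \eqref{eqFried}, that $\|dI_{K_2}\|_\infty=o(1)$. The quotient rule gives
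\[
\|Y^\eps-Y\|_{C^1}=o(1)+O(\eps)\cdot o(1/\eps)=o(1).\qedhere
\]
\end{proof}

\begin{thebibliography}{BEHWZ}
\small

\bibitem[Asa]{Asa} M. Asaoka, On invariant volumes of codimension-one Anosov flows and the Verjovsky conjecture, \emph{Invent. Math.} 174 (2008); erratum, 178 (2009).

\bibitem[Ba95]{Bar95} T. Barbot, Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles, \emph{Ergodic Theory Dynam. Systems} 15 (1995).

\bibitem[Ba01]{Bar01} T. Barbot, Plane affine geometry and Anosov flows, \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001).

\bibitem[BF]{BF} T. Barthelm\'e and S. Fenley, Counting periodic orbits of Anosov flows in free homotopy classes, \emph{Comment. Math. Helv.} 92 (2017).

\bibitem[BG]{BG} T. Barthelm\'e and A. Gogolev, A note on self orbit equivalences of Anosov flows and bundles with fiberwise Anosov flows, \emph{Math. Res. Lett.} 26 (2019).

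\bibitem[BM]{BM} T. Barthelm\'e and K. Mann, Orbit equivalences of $\RR$-covered Anosov flows and hyperbolic-like actions on the line (appendix with J. Bowden), \emph{Geom. Topol.} 28 (2024).

\bibitem[BO]{BO} M. Boileau and J.-P. Otal, Scindements de Heegaard et groupe des hom\'eotopies des petites vari\'et\'es de Seifert, \emph{Invent. Math.} 106 (1991).

\bibitem[Bou]{Bou} F. Bourgeois, Contact homology and homotopy groups of the space of contact structures, \emph{Math. Res. Lett.} 13 (2006).

\bibitem[BEHWZ]{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, Compactness results in symplectic field theory, \emph{Geom. Topol.} 7 (2003).

\bibitem[BC]{BC} J. Bowden and V. Colin, On the finiteness of Anosov flows on 3-manifolds via contact geometry, arXiv:2609.03700.

\bibitem[BoM]{BoM} J. Bowden and T. Massoni, Topological invariance of Liouville structures for taut foliations and Anosov flows, arXiv:2510.15325.

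\bibitem[BR]{BR} R. Bowen and D. Ruelle, The ergodic theory of Axiom A flows, \emph{Invent. Math.} 29 (1975).

\bibitem[Caw]{Caw} E. Cawley, The Teichm\"uller space of an Anosov diffeomorphism of $T^2$, \emph{Invent. Math.} 112 (1993).

\bibitem[Cli]{Cli} V. Climenhaga, SRB and equilibrium measures via dimension theory, arXiv:2009.09260.

\bibitem[DG]{DG} F. Ding and H. Geiges, The diffeotopy group of $S^1\times S^2$ via contact topology, \emph{Compos. Math.} 146 (2010).

\bibitem[Doe]{Doe} C. Doering, Persistently transitive vector fields on three-dimensional manifolds, in \emph{Dynamical systems and bifurcation theory}, Pitman Res. Notes Math. 160 (1987).

\bibitem[FG]{FG} F. T. Farrell and A. Gogolev, The space of Anosov diffeomorphisms, \emph{J. Lond. Math. Soc.} 89 (2014).

\bibitem[Fen]{Fen} S. Fenley, Anosov flows in 3-manifolds, \emph{Ann. of Math.} 139 (1994).

\bibitem[FM]{FM} E. Fern\'andez and J. Mu\~noz-Ech\'aniz, Exotic Dehn twists on sums of two contact 3-manifolds, arXiv:2211.16664.

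\bibitem[FiH]{FiH} T. Fisher and B. Hasselblatt, \emph{Hyperbolic flows}, EMS, 2019.

\bibitem[FoH]{FoH} P. Foulon and B. Hasselblatt, Contact Anosov flows on hyperbolic 3-manifolds, \emph{Geom. Topol.} 17 (2013).

\bibitem[FHV]{FHV} P. Foulon, B. Hasselblatt and A. Vaugon, Orbit growth of contact structures after surgery, arXiv:1910.14357.

\bibitem[Gab]{Gab} D. Gabai, The Smale conjecture for hyperbolic 3-manifolds, \emph{J. Differential Geom.} 58 (2001).

\bibitem[GMT]{GMT} D. Gabai, R. Meyerhoff and N. Thurston, Homotopy hyperbolic 3-manifolds are hyperbolic, \emph{Ann. of Math.} 157 (2003).

\bibitem[GM]{GM} E. Giroux and P. Massot, On the contact mapping class group of Legendrian circle bundles, \emph{Compos. Math.} 153 (2017).

\bibitem[GS]{GS} R. Gu and Y. Shi, The Teichm\"uller space of a 3-dimensional Anosov flow, arXiv:2602.04249.

\bibitem[Har]{Har} D. Hart, On the smoothness of generators, \emph{Topology} 22 (1983).

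\bibitem[Hat]{Hat} A. Hatcher, Homeomorphisms of sufficiently large $P^2$-irreducible 3-manifolds, \emph{Topology} 15 (1976); A proof of the Smale conjecture, \emph{Ann. of Math.} 117 (1983).

\bibitem[Hay]{Hay} N. Haydn, Canonical product structure of equilibrium states, \emph{Random Comput. Dynam.} 2 (1994).

\bibitem[HN]{HN} M. Hutchings and J. Nelson, $S^1$-equivariant contact homology for hypertight contact forms, \emph{J. Topol.} 15 (2022).

\bibitem[Iva]{Iva} N. Ivanov, Diffeomorphism groups of Waldhausen manifolds, \emph{J. Soviet Math.} 12 (1979).

\bibitem[Mar]{Mar} T. Marty, Skewed Anosov flows in dimension 3 are Reeb-like, \emph{J. Eur. Math. Soc.} (2025), doi:10.4171/JEMS/1619; arXiv:2301.00842.

\bibitem[MS]{MS} D. McCullough and T. Soma, The Smale conjecture for Seifert fibered spaces with hyperbolic base orbifold, \emph{J. Differential Geom.} 93 (2013).

\bibitem[McD]{McD} D. McDuff, Applications of convex integration to symplectic and contact geometry, \emph{Ann. Inst. Fourier} 37 (1987).

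\bibitem[Pal]{Pal} R. Palais, Homotopy theory of infinite dimensional manifolds, \emph{Topology} 5 (1966).

\bibitem[Pra]{Pra} R. Prasad, Volume-preserving right-handed vector fields are conformally Reeb, \emph{J. Fixed Point Theory Appl.} 24 (2022).

\bibitem[Sco]{Sco} P. Scott, Homotopy implies isotopy for some Seifert fibre spaces, \emph{Topology} 24 (1985).

\bibitem[Sha]{Sha} R. Sharp, Closed orbits in homology classes for Anosov flows, \emph{Ergodic Theory Dynam. Systems} 13 (1993).

\bibitem[Wal]{Wal} F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, \emph{Ann. of Math.} 87 (1968).

\bibitem[Wen]{Wen} C. Wendl, Lectures on symplectic field theory, arXiv:1612.01009.

\end{thebibliography}

\end{document}
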